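\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\YY}{\mathbb Y}
\newcommand{\SSS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ff}{\mathbf f}
\newcommand{\vr}{\varrho}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\mathfrak z}
\newcommand{\Om}{\Omega}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dq}{\,\mathrm dq}
\newcommand{\lr}{\langle q\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Steady compressible Oldroyd-B and Hookean flows]{Existence of large-data steady
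solutions to the compressible Oldroyd-B and Hookean dumbbell models in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the compressible Oldroyd-B model with stress diffusion has a steady
finite-energy weak solution in any smooth bounded three-dimensional domain, for every
bounded force, every relaxation time and every adiabatic exponent $\gamma>5/3$. The
extra stress is bounded and positive definite. It is exactly the second moment of a
steady solution of the Hookean Fokker--Planck equation, which has a finite moment of
some order greater than two. The kinetic model is therefore solvable too, with no
defect measure. The same results hold for incompressible flow.
\end{abstract}

\maketitle

\section{Introduction}

Barrett, Lu and S\"uli \cite{BLS} derived a compressible Oldroyd-B system as the formal
closure of the Hookean dumbbell model with centre-of-mass diffusion. They constructed
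global weak solutions for large data in two dimensions, and listed the
three-dimensional problem as open for both models, compressible or not. There are two
obstacles. The energy bounds the extra stress only in $L^1$, which does not give a
meaning to its product with the velocity gradient. In the kinetic model, moreover, part
of the second moment may escape to infinite spring length in a limit of approximations.

We remove both obstacles for steady flows, with no smallness assumption. The
time-dependent problem in three dimensions is not settled here.

Let $\Om\subset\R^3$ be a bounded, connected $C^{2,\beta}$ domain, $0<\beta<1$. The
steady form of the system of \cite{BLS} is
\begin{align}
\Div(\vr\vu)&=0,\label{e1}\\
\Div(\vr\vu\otimes\vu)+\nabla p(\vr)-\Div\SSS(\nabla\vu)
 &=\Div(\TT-\pi(\eta)\II)+\vr\ff,\label{e2}\\
\Div(\eta\vu)&=\e\Delta\eta,\label{e3}\\
\Div(\vu\TT)-(\nabla\vu\,\TT+\TT\,\nabla\vu^{\rm T})
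 &=\e\Delta\TT+\kappa(k\eta\II-\TT).\label{e4}
\end{align}
The unknowns are the solvent density $\vr$, the velocity $\vu$, the polymer number
density $\eta$ and the symmetric extra stress tensor $\TT$. We write
$(\nabla\vu)_{ij}=\partial_ju_i$, and $\Div(\vu\TT)$ is taken entry by entry. The
constitutive laws are
\[
p(\vr)=a\vr^\gamma,\qquad \pi(\eta)=kL\eta+\z\eta^2,\qquad
\SSS(\nabla\vu)=\mu^S\Big(\frac{\nabla\vu+\nabla\vu^{\rm T}}2-\frac{\Div\vu}3\,\II\Big)
+\mu^B(\Div\vu)\II .
\]
Here $a,k,\e,\kappa,\mu^S>0$ and $L,\z,\mu^B\ge0$. The relaxation rate $\kappa$ is
$A_0/(2\lambda)$ in the notation of \cite{BLS}, so small $\kappa$ means high
Weissenberg number. Given $M,N>0$, we impose
\begin{equation}\label{bc}
\vu=\mathbf 0,\quad\partial_{\mathbf n}\eta=0,\quad\partial_{\mathbf n}\TT=0
\quad\text{on }\partial\Om,\qquad \int_\Om\vr\dx=M,\qquad\int_\Om\eta\dx=N.
\end{equation}

For a given velocity, the linear equation \eqref{e4} has no nonnegative solution once
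stretching outweighs relaxation. The natural map $\vu\mapsto\TT$ is therefore
unavailable for large data. We replace it by one implicit Euler step, whose length
depends on $\vu$, and look for a fixed point in the cone of nonnegative stresses. On
this cone the energy controls $\|\TT\|_{L^1}$. In the steady problem
$\nabla\vu\in L^2$ is a subcritical coefficient, and the $L^1$ bound improves to a
$W^{2,2}$ bound. The loss is a power of $\|\nabla\vu\|_{L^2}$, small enough to leave
the classical threshold $\gamma>5/3$ unchanged. Finally, the existence of a nonnegative
$\TT$ forces the adjoint of \eqref{e4} to have a nonnegative solution. From that
solution we build a Lyapunov function for the Fokker--Planck operator that grows faster
than $|q|^2$.

The paper is organized as follows. Section~\ref{s:kin} recalls the kinetic model,
Section~\ref{s:apriori} derives the \textit{a priori} bounds, and Section~\ref{s:main}
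states the results. After the linear theory of Section~\ref{s:prelim}, we construct
approximating solutions in Section~\ref{s:approx} and pass to the limit in
Section~\ref{s:limit}. Section~\ref{s:closure} proves the closure, and
Section~\ref{s:inc} treats incompressible flow and moving walls.

For the time-dependent incompressible diffusive Oldroyd-B model in two dimensions, weak
and strong solutions were obtained by Barrett \& Boyaval \cite{BB} and Constantin \&
Kliegl \cite{CK}. Barrett \& S\"uli \cite{BS} justified the closure in that setting.
In three dimensions the kinetic model is known to have subsolutions \cite{BS} and
generalized solutions with a stress defect \cite{DS}. Bathory, Bul\'\i\v cek \&
M\'alek \cite{BBM} obtained three-dimensional weak solutions after changing the free
energy. Slow steady flows without diffusion go back to Renardy \cite{R}. The closest
earlier work is that of Chupin \& Martin \cite{CM}, who solved the steady
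incompressible diffusive problem for small forces, or for small Reynolds and
Weissenberg numbers.

Our treatment of the density follows Lions \cite{L} and Feireisl \cite{F}; see also
\cite{NS}. Without polymers, Plotnikov \& Weigant \cite{PW} have reached all
$\gamma>1$, which we do not attempt. The use of a positive supersolution to locate a
principal eigenvalue is the classical Perron--Frobenius principle. For turbulent flows,
Balkovsky, Fouxon \& Lebedev \cite{BFL} argued that polymer extensions have power-law
tails, and that the polymers must act back on the flow when the second moment would
otherwise diverge. Theorem~\ref{t:kin} is a rigorous steady counterpart of that picture.

\section{The Hookean dumbbell model}\label{s:kin}

Let $\psi(x,q)\ge0$ be the density of dumbbells with centre $x\in\Om$ and conformation
vector $q\in\R^3$. The steady Fokker--Planck equation is
\begin{equation}\label{fp}
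\Div_x(\vu\psi)+\Div_q(\nabla\vu\,q\,\psi)
=\e\Delta_x\psi+\frac\kappa2\Div_q(\nabla_q\psi+q\psi),
\qquad \partial_{\mathbf n}\psi=0\ \text{ on }\partial\Om\times\R^3 .
\end{equation}
The Navier--Stokes--Fokker--Planck system consists of \eqref{e1}, \eqref{e2} and
\eqref{fp}, with
\begin{equation}\label{mom}
\eta=\int_{\R^3}\psi\dq,\qquad \TT=k\int_{\R^3}q\,q^{\rm T}\psi\dq .
\end{equation}
The bilinear form of \eqref{fp} and the formal adjoint operator are
\begin{align*}
\mathcal B_\vu(\psi,\phi)&=\iint(\e\nabla_x\psi-\vu\psi)\cdot\nabla_x\phi
+\Big(\frac\kappa2(\nabla_q\psi+q\psi)-\nabla\vu\,q\,\psi\Big)\cdot\nabla_q\phi\dq\dx,\\
\mathcal G_\vu\phi&=\e\Delta_x\phi+\vu\cdot\nabla_x\phi
+\Big(\nabla\vu\,q-\frac\kappa2q\Big)\cdot\nabla_q\phi+\frac\kappa2\Delta_q\phi .
\end{align*}
For symmetric matrix fields we define
\begin{align*}
\cA_\vu\TT&=\e\Delta\TT-\Div(\vu\TT)+\nabla\vu\,\TT+\TT\,\nabla\vu^{\rm T}-\kappa\TT,\\
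\cA_\vu^*\YY&=\e\Delta\YY+\vu\cdot\nabla\YY+\nabla\vu^{\rm T}\YY+\YY\,\nabla\vu-\kappa\YY .
\end{align*}
Then \eqref{e4} reads $-\cA_\vu\TT=k\kappa\eta\II$. The formal closure rests on the
identity
\begin{equation}\label{quad}
\mathcal G_\vu(q\cdot\YY q)=q\cdot(\cA_\vu^*\YY)q+\kappa\tr\YY .
\end{equation}

\section{A priori bounds}\label{s:apriori}

We write $\|\cdot\|_r$ and $\|\cdot\|_{m,r}$ for the norms of $L^r(\Om)$ and
$W^{m,r}(\Om)$. Let $H$ be the space of $W^{2,2}(\Om)$ functions with zero normal
derivative; the values may be scalars or symmetric matrices. The embedding
$H\subset C(\overline\Om)\cap W^{1,3}(\Om)$ is compact. The Gagliardo--Nirenberg
inequality gives
\begin{equation}\label{gn}
\|w\|_\infty+\|\nabla w\|_3\le C\|w\|_{2,2}^{6/7}\|w\|_1^{1/7}.
\end{equation}

\subsection{An elliptic bound}
Let $\theta>0$ and $\vu\in W^{1,2}_0(\Om;\R^3)$. Let $V$ be an $L^2$ field of linear
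maps acting on the values of $w$. Set
\begin{equation}\label{L}
\mathcal Lw=-\theta\Delta w+\vu\cdot\nabla w+Vw,\qquad A=1+\|\nabla\vu\|_2+\|V\|_2 .
\end{equation}
The operators $-\cA_\vu$, $-\cA^*_\vu$ and $w\mapsto-\theta\Delta w+\Div(w\vu)$ have
this form (the second with $-\vu$ in place of $\vu$). For each of them
$A\le C(1+\|\nabla\vu\|_2)$.

\begin{lemma}\label{l:ell}
There is $C=C(\Om,\theta)$ such that, for all $w\in H$ and $\mu\ge0$,
\[
\|w\|_{2,2}\le C\big(\|\mu w+\mathcal Lw\|_2+A^7\|w\|_1\big).
\]
\end{lemma}

\begin{proof}
The boundary condition gives $\theta\|\Delta w\|_2\le\|\mu w-\theta\Delta w\|_2$.
Regularity for the Neumann problem gives
$\|w\|_{2,2}\le C(\|\Delta w\|_2+\|w\|_1)$. By \eqref{gn},
\[
\|\vu\cdot\nabla w+Vw\|_2\le\|\vu\|_6\|\nabla w\|_3+\|V\|_2\|w\|_\infty
\le CA\|w\|_{2,2}^{6/7}\|w\|_1^{1/7}.
\]
Young's inequality completes the proof.
\end{proof}

\subsection{The energy identity}
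Let $\gamma>5/3$ and $\ff\in L^\infty(\Om;\R^3)$. For $\sigma\in(0,1]$ put
$p_\sigma(\vr)=a\vr^\gamma+\sigma^{1/2}\vr^2$. We replace \eqref{e1} and \eqref{e2} by
\begin{align}
\Div(\vr\vu)&=\sigma\Delta\vr,\label{r1}\\
\Div(\vr\vu\otimes\vu)+\sigma\nabla\vu\nabla\vr+\nabla p_\sigma(\vr)-\Div\SSS(\nabla\vu)
&=\Div(\TT-\pi(\eta)\II)+\vr\ff .\label{r2}
\end{align}
A \emph{$\sigma$-solution} is a solution of \eqref{r1}, \eqref{r2} and
\eqref{e3}--\eqref{bc} such that $\vu\in W_0^{1,2}$, $\vr,\eta,\TT\in H$,
$\vr,\eta>0$ on $\overline\Om$, and $\TT\ge0$.

Suppose that $w\in H$ is positive on $\overline\Om$ and $\theta\Delta w=\Div(w\vu)$.
Let $P$ be locally Lipschitz on $(0,\infty)$, and let $h'(z)=P'(z)/z$. Testing with
$h(w)$ gives
\begin{equation}\label{P}
\int_\Om P(w)\Div\vu\dx=-\theta\int_\Om\frac{P'(w)}w|\nabla w|^2\dx .
\end{equation}
Now test \eqref{r2} with $\vu$. The first two terms cancel by \eqref{r1}, and
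\eqref{P} applies to $p_\sigma(\vr)$ and $\pi(\eta)$. The integrated trace of
\eqref{e4} is
\[
\kappa\int_\Om\tr\TT\dx-2\int_\Om\TT:\nabla\vu\dx=3k\kappa N .
\]
Combining these, we find that every $\sigma$-solution satisfies
\begin{equation}\label{en}
\int_\Om\Big[\SSS(\nabla\vu):\nabla\vu+\sigma\frac{p_\sigma'(\vr)}\vr|\nabla\vr|^2
+\e\frac{\pi'(\eta)}\eta|\nabla\eta|^2+\frac\kappa2\tr\TT\Big]\dx
=\int_\Om\vr\ff\cdot\vu\dx+\frac32k\kappa N .
\end{equation}
Note that $\int_\Om\SSS(\nabla\vu):\nabla\vu\dx\ge\frac12\mu^S\|\nabla\vu\|_2^2$.

\subsection{Bounds independent of $\sigma$}

\begin{proposition}\label{p:unif}
There is a constant $C$, independent of $\sigma$, such that every $\sigma$-solution
satisfies
\[
\|\vr\|_{6\gamma/5}+\|\nabla\vu\|_2+\sigma^{3/4}\|\nabla\vr\|_2
+\|\eta\|_{2,2}+\|\TT\|_{2,2}\le C .
\]
\end{proposition}

\begin{proof}
Put $Y=(1+\|\vr\|_2)^{1/3}$. Since $\|\vr\|_{6/5}\le M^{2/3}\|\vr\|_2^{1/3}$, the
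right-hand side of \eqref{en} is at most $CY\|\nabla\vu\|_2+C$. As $\TT\ge0$, its trace
controls its norm. Hence
\begin{equation}\label{b1}
\|\nabla\vu\|_2^2+\sigma^{3/2}\|\nabla\vr\|_2^2+\z\|\nabla\eta\|_2^2+\|\TT\|_1\le CY^2 .
\end{equation}
Lemma~\ref{l:ell}, applied to \eqref{e3} and then to \eqref{e4}, gives
\begin{equation}\label{b2}
\|\eta\|_{2,2}\le CY^7,\qquad\|\TT\|_{2,2}\le CY^9 .
\end{equation}
By \eqref{gn}, $\|\eta\|_\infty\le CY^6$ and $\|\TT\|_\infty\le CY^8$. Interpolation
with the $L^1$ bounds yields $\|\eta\|_{6/5}\le CY$ and $\|\TT\|_{6/5}\le CY^3$. From
\eqref{b1} we also have
\[
\z\|\eta^2\|_{6/5}\le CY^2,\qquad
\|\vr\vu\otimes\vu\|_{6/5}\le\|\vr\|_2\|\vu\|_6^2\le CY^5,\qquad
\sigma\|\nabla\vu\nabla\vr\|_1\le CY^2 .
\]
Since $L^1\subset W^{-1,6/5}$, equation \eqref{r2} shows that
$\|\nabla p_\sigma(\vr)\|_{-1,6/5}\le CY^5$.

Let $p_*$ be the mean value of $p_\sigma(\vr)$. Ne\v cas' inequality, which is dual to
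the Bogovski\u\i{} estimate \cite[Lemma~3.17]{NS}, gives
$\|p_\sigma(\vr)-p_*\|_{6/5}\le CY^5$. On at least half of $\Om$ we have
$\vr\le2M/|\Om|$, and there $p_\sigma(\vr)\le C$. Thus $p_*\le CY^5$. As
$6\gamma/5>2$, we conclude that
\[
Y^{3\gamma}\le C\big(1+\|\vr\|_{6\gamma/5}^\gamma\big)\le CY^5 .
\]
Because $3\gamma>5$, this bounds $Y$ and $\|\vr\|_{6\gamma/5}$. The other bounds follow
from \eqref{b1} and \eqref{b2}.
\end{proof}

\section{Weak solutions and main results}\label{s:main}

\begin{definition}\label{d:weak}
A \emph{finite-energy weak solution} of \eqref{e1}--\eqref{bc} is a quadruple
$(\vr,\vu,\eta,\TT)$ with the following properties.
\begin{itemize}
\item We have $\vr\in L^{6\gamma/5}(\Om)$, $\vu\in W_0^{1,2}(\Om;\R^3)$ and
$\eta,\TT\in H$. Also $\vr\ge0$, $\eta>0$ on $\overline\Om$, $\TT\ge0$, and the two mass
constraints hold.
\item Equation \eqref{e2} holds in $\mathcal D'(\Om)$, and \eqref{e3}, \eqref{e4} hold
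almost everywhere.
\item With $\vr$ and $\vu$ extended by zero, and for every $b\in C^1[0,\infty)$ with
bounded derivative,
\begin{equation}\label{ren}
\Div(b(\vr)\vu)+(\vr b'(\vr)-b(\vr))\Div\vu=0\quad\text{in }\mathcal D'(\R^3).
\end{equation}
\item Relation \eqref{en} holds with $\le$ in place of $=$ and without the term
containing $\sigma$.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:main}
Let $\gamma>5/3$, $M,N>0$ and $\ff\in L^\infty(\Om;\R^3)$. Then \eqref{e1}--\eqref{bc}
has a finite-energy weak solution. Its extra stress $\TT$ is continuous on
$\overline\Om$ and positive definite almost everywhere.
\end{theorem}

The second result does not involve the momentum equation. It says that every
nonnegative solution of the macroscopic equations comes from the kinetic model. We
write $\lr=(1+|q|^2)^{1/2}$.

\begin{theorem}\label{t:kin}
Let $\vu\in W^{1,2}_0(\Om;\R^3)$. Let $\eta,\TT\in H$ solve \eqref{e3} and \eqref{e4},
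with $\int_\Om\eta\dx=N>0$ and $\TT\ge0$. Then there are $\delta>0$ and $\psi\ge0$ such
that
\[
\sqrt\psi\in W^{1,2}(\Om\times\R^3),\qquad
\operatorname*{ess\,sup}_{x\in\Om}\int_{\R^3}\lr^{2+2\delta}\psi(x,q)\dq<\infty,
\]
$\mathcal B_\vu(\psi,\phi)=0$ for all $\phi\in C^1_c(\overline\Om\times\R^3)$, and
\eqref{mom} holds almost everywhere.

Consequently, under the hypotheses of Theorem~\ref{t:main}, the steady compressible
Navier--Stokes--Fokker--Planck system for Hookean dumbbells has a weak solution.
\end{theorem}

\section{Preliminaries}\label{s:prelim}

\subsection{Positive resolvents}

\begin{lemma}\label{l:res}
Let $\mathcal L$ and $A$ be as in \eqref{L}. There is $C_*=C_*(\Om,\theta)$ such that
the following hold for $\mu\ge C_*A^4$.
\begin{enumerate}
\item[(i)] The map $\mu+\mathcal L:H\to L^2$ is an isomorphism. The norm of its inverse
is bounded in terms of $\Om$, $\theta$ and $A$.
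\item[(ii)] In the scalar case, if $w\in W^{1,2}(\Om)$ is a weak Neumann subsolution of
$(\mu+\mathcal L)w=0$, then $w\le0$. In particular, $(\mu+\mathcal L)^{-1}$ preserves
nonnegativity.
\item[(iii)] If $\mathcal L=-\cA_\vu$ or $\mathcal L=-\cA_\vu^*$, then
$(\mu+\mathcal L)^{-1}$ preserves nonnegative definiteness.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $\|w\|_4^2\le C\|w\|_{1,2}^{3/2}\|w\|_2^{1/2}$ and Young's inequality. For any
fixed $c>0$ we can choose $C_*$ so that
\begin{equation}\label{coer}
c\int_\Om(|\nabla\vu|+|V|)|w|^2\dx\le\frac\theta2\|\nabla w\|_2^2+(C_*A^4-1)\|w\|_2^2
\qquad\text{for all }w\in W^{1,2}(\Om).
\end{equation}
Also $\int_\Om(\vu\cdot\nabla w)\cdot w\dx=-\frac12\int_\Om|w|^2\Div\vu\dx$. Hence
$\|w\|_2\le\|\mu w+\mathcal Lw\|_2$. The operator $\mu+\mathcal L$ is a compact
perturbation of the isomorphism $\mu-\theta\Delta$, so it is invertible. The bound in
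(i) follows from Lemma~\ref{l:ell}. For (ii), test with $w_+$ and use \eqref{coer}.

For (iii), suppose that $(\mu-\cA_\vu)\TT\ge0$. Let $\YY$ be the pointwise projection
of $\TT$ onto the cone of nonpositive definite matrices. Then $\TT\YY=\YY^2$, and $\YY$
is the gradient of $\frac12|\YY|^2$ with respect to $\TT$. A projection onto a convex
set satisfies $(\TT_1-\TT_2):(\YY_1-\YY_2)\ge|\YY_1-\YY_2|^2$. Therefore
$\YY\in W^{1,2}$ and $\partial_j\TT:\partial_j\YY\ge|\partial_j\YY|^2$ for each $j$.
We also have
\[
(\vu\cdot\nabla\TT):\YY=\tfrac12\vu\cdot\nabla|\YY|^2,\qquad
(\nabla\vu\,\TT+\TT\,\nabla\vu^{\rm T}):\YY=2\tr(\nabla\vu\,\YY^2).
\]
Testing with $\YY$ thus gives
\[
\mu\|\YY\|_2^2+\e\|\nabla\YY\|_2^2\le c\int_\Om|\nabla\vu|\,|\YY|^2\dx
\]
with an absolute constant $c$. By \eqref{coer}, $\YY=0$. The proof for $\cA_\vu^*$ is
the same.
\end{proof}

\subsection{The scalar problem}

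\begin{lemma}\label{l:scal}
Let $\theta,m>0$ and $\vu\in W^{1,2}_0(\Om;\R^3)$. There is a unique $w\in H$ with
$\theta\Delta w=\Div(w\vu)$ and $\int_\Om w\dx=m$. It is positive on $\overline\Om$. If
$\vu_n\rightharpoonup\vu$ in $W_0^{1,2}$, then the corresponding solutions converge to
$w$ weakly in $H$.
\end{lemma}

\begin{proof}
The operator $\mathcal Lw=-\theta\Delta w+\Div(w\vu)$ is Fredholm of index zero from
$H$ to $L^2$. Its range consists of functions of mean zero, so its kernel is
nontrivial. For large $\mu$, the operator $R=\mu(\mu+\mathcal L)^{-1}$ preserves
nonnegativity and integrals. If $\mathcal Lw=0$, then $w=Rw$, and so $|w|\le R|w|$. The
two sides have the same integral, and are therefore equal. Thus $w_+$ and $w_-$ belong
to the kernel.

Let $w\ge0$ be a nonzero element of the kernel, and put $v=-\log(w+t)$ for
$t\in(0,1]$. Testing with $(w+t)^{-1}$ gives $\theta\|\nabla v\|_2\le\|\vu\|_2$. On a
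fixed set of positive measure, $v$ is bounded independently of $t$. By Poincar\'e's
inequality, so is $\|v\|_2$. Moreover $v\in H$ and
\[
-\theta\Delta v+\vu\cdot\nabla v=\frac w{w+t}\Div\vu-\theta|\nabla v|^2\le|\Div\vu| .
\]
Lemma~\ref{l:res} now gives
\[
v\le(\mu-\theta\Delta+\vu\cdot\nabla)^{-1}(|\Div\vu|+\mu|v|)\le C,
\]
with $C$ independent of $t$. Hence $\min w>0$.

Every nonzero element of the kernel therefore has a strict sign, and the kernel is
one-dimensional. The last assertion follows from Lemma~\ref{l:ell}, the compact
embedding of $H$, and uniqueness.
\end{proof}

We denote this solution by $\vr[\vu]$ when $(\theta,m)=(\sigma,M)$, and by $\eta[\vu]$
when $(\theta,m)=(\e,N)$.

\section{Construction of approximating solutions}\label{s:approx}

\begin{proposition}\label{p:approx}
A $\sigma$-solution exists for every $\sigma\in(0,1]$.
\end{proposition}

\begin{proof}
Consider the closed convex cone
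\[
\mathcal K=W^{1,2}_0(\Om;\R^3)\times
\{\TT\in C(\overline\Om;\R^{3\times3}):\TT=\TT^{\rm T}\ge0\}.
\]
Put $\mu(\vv)=C(1+\|\nabla\vv\|_2)^4$, with $C$ so large that Lemma~\ref{l:res} applies
to $-\cA_\vv$. Given $(\vv,\YY)\in\mathcal K$, let $\vr=\vr[\vv]$, $\eta=\eta[\vv]$ and
\[
\TT=(\mu(\vv)-\cA_\vv)^{-1}\big(\mu(\vv)\YY+k\kappa\eta\II\big)\ge0 .
\]
Let $\vu\in W_0^{1,2}$ solve the Lam\'e system
\[
-\Div\SSS(\nabla\vu)=-\Div(\vr\vv\otimes\vv)-\sigma\nabla\vv\nabla\vr
-\nabla p_\sigma(\vr)+\Div(\TT-\pi(\eta)\II)+\vr\ff .
\]
This defines a map $\Phi:\mathcal K\to\mathcal K$ by $\Phi(\vv,\YY)=(\vu,\TT)$.

On bounded subsets of $\mathcal K$, the functions $\vr,\eta,\TT$ are bounded in $H$.
Then $\vr\vv\otimes\vv$ is precompact in $L^2$. The term $\nabla\vv\nabla\vr$ is
bounded in $L^{3/2}$, and hence precompact in $W^{-1,2}$. So $\Phi$ maps bounded sets
to precompact sets. It is continuous, because each of the linear problems has a unique
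solution.

By Schaefer's theorem on convex sets containing the origin, $\Phi$ has a fixed point
provided that the solutions of $(\vu,\YY)=s\Phi(\vu,\YY)$, $0<s\le1$, form a bounded
set. Take such a solution and put $\TT=\YY/s$. Then
\begin{equation}\label{hom}
(1-s)\mu(\vu)\TT-\cA_\vu\TT=k\kappa\eta\II,\qquad\TT\ge0,
\end{equation}
and \eqref{r2} holds with $s^{-1}\SSS$ in place of $\SSS$. The derivation of \eqref{en}
applies. Its left-hand side now contains $s^{-1}\SSS$ and the additional nonnegative
term $\frac12(1-s)\mu(\vu)\tr\TT$. Consequently
\[
\|\nabla\vu\|_2^2+\sigma^{3/2}\|\nabla\vr\|_2^2+\|\TT\|_1
\le C\big(1+\|\vr\|_{6/5}^2\big)\le C\big(1+\|\nabla\vr\|_2\big)^{2/5},
\]
where we used $\|\vr\|_{6/5}\le M^{4/5}\|\vr\|_6^{1/5}$. The left-hand side is thus
bounded independently of $s$. Lemma~\ref{l:ell}, whose constant does not depend on
$\mu$, bounds $\eta$ in $H$ and then, by \eqref{hom}, bounds $\TT$ in $H$.

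A fixed point of $\Phi$ satisfies \eqref{hom} with $s=1$, and so gives a
$\sigma$-solution.
\end{proof}

\section{Completion of the proof of Theorem \ref{t:main}}\label{s:limit}

\subsection{Passage to the limit $\sigma\to0$}
Let $(\vr_n,\vu_n,\eta_n,\TT_n)$ be $\sigma_n$-solutions with $\sigma_n\to0$. By
Proposition~\ref{p:unif}, along a subsequence,
\begin{gather*}
\vr_n\rightharpoonup\vr\ \text{ in }L^{6\gamma/5},\qquad
a\vr_n^\gamma\rightharpoonup\bar p\ \text{ in }L^{6/5},\qquad
(\eta_n,\TT_n)\rightharpoonup(\eta,\TT)\ \text{ in }H,\\
\vu_n\rightharpoonup\vu\ \text{ in }W_0^{1,2},\qquad
\vu_n\to\vu\ \text{ in }L^r\ \text{ for }r<6 .
\end{gather*}
Moreover $\sigma_n\nabla\vr_n\to0$ in $L^2$ and $\sigma_n^{1/2}\vr_n^2\to0$ in
$L^{3\gamma/5}$.

Since $\eta_n$ and $\TT_n$ converge in $C(\overline\Om)\cap W^{1,3}$, the limit
satisfies \eqref{e3} and \eqref{e4}, and $\TT\ge0$. Lemma~\ref{l:scal} gives $\eta>0$.
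The mass constraints and the energy inequality pass to the limit. Equation \eqref{e2}
holds with $\bar p$ in place of $p(\vr)$, and $\Div(\vr\vu)=0$ in $\mathcal D'(\R^3)$.

As $\vr\in L^2$ and $\vu\in W^{1,2}$, the commutator lemma of DiPerna and Lions
\cite{DL} gives \eqref{ren}. Let $h$ be smooth, zero near the origin and constant near
infinity. Then $h(z)=zb'(z)-b(z)$ for some $b$ with bounded derivative, so
$\int_\Om h(\vr)\Div\vu\dx=0$. Letting $h(z)\to z$ with $0\le h(z)\le z$, we obtain
\begin{equation}\label{zero}
\int_\Om\vr\Div\vu\dx=0 .
\end{equation}
It remains to show that $\bar p=p(\vr)$.

\subsection{The effective viscous flux}
Put $\nu=\frac23\mu^S+\mu^B$ and $G_n=a\vr_n^\gamma-\nu\Div\vu_n$. The divergence of
\eqref{r2} is $\Delta G_n=\Div\mathbf F_n$, where
\[
\mathbf F_n=-\Div(\vr_n\vu_n\otimes\vu_n)-\sigma_n\nabla\vu_n\nabla\vr_n
-\sigma_n^{1/2}\nabla\vr_n^2+\Div(\TT_n-\pi(\eta_n)\II)+\vr_n\ff .
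\]
Fix $1<s\le\min\{12/11,3\gamma/5\}$. We claim that $(\mathbf F_n)$ is precompact in
$W^{-1,s}(\Om)$. The embedding $L^1\subset W^{-1,s}$ is compact, so only the first term
needs an argument. For $\vv\in C_c^\infty(\Om;\R^3)$, equation \eqref{r1} gives
\[
\Div(\vr_n\vu_n\otimes\vu_n)=\Div\big((\vu_n-\vv)\otimes\vr_n\vu_n\big)
+\nabla\vv\,(\vr_n\vu_n)+\sigma_n\vv\Delta\vr_n .
\]
The second term on the right is bounded in $L^{3/2}$, and the third tends to zero in
$W^{-1,2}$. The norm of the first in $W^{-1,s}$ is at most $C\|\vu_n-\vv\|_4$. Its
upper limit can be made arbitrarily small by the choice of $\vv$. This proves the claim.

Let $\mathbf w_n\in W^{1,s}_0$ solve $\Delta\mathbf w_n=\mathbf F_n$. Then
$(\Div\mathbf w_n)$ is precompact in $L^s$, while $G_n-\Div\mathbf w_n$ is harmonic and
bounded in $L^s$. Hence $(G_n)$ is precompact in $L^s_{\rm loc}(\Om)$. It is also
bounded in $L^{6/5}(\Om)$, and therefore
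\begin{equation}\label{G}
G_n\to\bar p-\nu\Div\vu\quad\text{strongly in }L^1(\Om).
\end{equation}

\subsection{Strong convergence of the density}
For $j\in\mathbb N$ let $b_j(z)=\min\{z,j\}$. Passing to a diagonal subsequence, we may
assume that $b_j(\vr_n)$ has a weak-$*$ limit $\bar b_j$ in $L^\infty$ for every $j$.
By \eqref{P}, $\int_\Om b_j(\vr_n)\Div\vu_n\dx\le0$. Together with \eqref{G} and
\eqref{zero}, this gives
\[
\limsup_n\int_\Om a\vr_n^\gamma b_j(\vr_n)\dx-\int_\Om\bar p\,\bar b_j\dx
\le-\nu\int_\Om\bar b_j\Div\vu\dx\le C\|\vr-\bar b_j\|_2\le Cj^{1-3\gamma/5}.
\]
Convexity and concavity imply $\bar p\ge a\vr^\gamma$ and $\bar b_j\le b_j(\vr)$. Also
$|b_j(y)-b_j(z)|^{\gamma+1}\le(y^\gamma-z^\gamma)(b_j(y)-b_j(z))$ for $y,z\ge0$. Hence
\begin{align*}
a\limsup_n\|b_j(\vr_n)-b_j(\vr)\|_{\gamma+1}^{\gamma+1}
&\le\limsup_n\int_\Om a\vr_n^\gamma b_j(\vr_n)\dx-\int_\Om\bar p\,\bar b_j\dx
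+\int_\Om(\bar p-a\vr^\gamma)(\bar b_j-b_j(\vr))\dx\\
&\le Cj^{1-3\gamma/5}.
\end{align*}
Since $\|\vr_n-b_j(\vr_n)\|_1\le C/j$, and likewise for $\vr$, letting $j\to\infty$
shows that $\vr_n\to\vr$ in $L^1$. Thus $\bar p=p(\vr)$.

Finally, by Theorem~\ref{t:kin}, whose proof does not use this section, $\TT(x)/k$ is
for almost every $x$ the second moment of a density of positive mass. It is therefore
positive definite. This completes the proof of Theorem~\ref{t:main}.\qed

\section{The macroscopic closure: proof of Theorem \ref{t:kin}}\label{s:closure}

By Lemma~\ref{l:scal}, $\eta=\eta[\vu]$ has a positive minimum. In this section
constants may depend on $\vu$, $\eta$ and $\TT$.

\subsection{The adjoint stress equation}

\begin{lemma}\label{l:dual}
For every continuous symmetric matrix field $\mathbb F$ on $\overline\Om$ there is
$\PP\in H$ with $-\cA_\vu^*\PP=\mathbb F$. If $\mathbb F\ge0$, then $\PP$ can be chosen
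nonnegative definite.
\end{lemma}

\begin{proof}
By linearity we may assume that $\mathbb F\ge0$. Fix a large $\mu$, and define
\[
\PP_0=0,\qquad\PP_{n+1}=(\mu-\cA_\vu^*)^{-1}(\mu\PP_n+\mathbb F).
\]
By Lemma~\ref{l:res}(iii), $0\le\PP_n\le\PP_{n+1}$. Hence
$-\cA_\vu^*\PP_{n+1}\le\mathbb F$. Pairing this inequality with $\TT\ge0$ and using
\eqref{e4}, we obtain
\[
k\kappa\int_\Om\eta\tr\PP_{n+1}\dx=-\int_\Om\TT:\cA_\vu^*\PP_{n+1}\dx
\le\int_\Om\TT:\mathbb F\dx .
\]
So $(\PP_n)$ is bounded in $L^1$. Since $|\PP_n|\le|\PP_{n+1}|$,
Lemma~\ref{l:res}(i) gives $\|\PP_{n+1}\|_{2,2}\le C(1+\|\PP_{n+1}\|_2)$. By \eqref{gn}
and Young's inequality, $(\PP_n)$ is bounded in $H$. Its monotone limit solves the
equation.
\end{proof}

From now on $\PP\ge0$ denotes the solution with $\mathbb F=\II$.

\subsection{Truncation}
Choose $\vu_n\in C_c^\infty(\Om;\R^3)$ with $\vu_n\to\vu$ in $W^{1,2}_0$. Let
$D_n=\Om\times B(0,n)$, and let $\mathcal B_n$ be the form $\mathcal B_{\vu_n}$
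integrated over $D_n$. There is $\psi_n\in W^{1,2}(D_n)$ such that
\begin{equation}\label{trunc}
\psi_n\ge0,\qquad\iint_{D_n}\psi_n=N,\qquad
\mathcal B_n(\psi_n,\phi)=0\quad\text{for all }\phi\in W^{1,2}(D_n).
\end{equation}
Indeed, the coefficients are bounded, so $\mathcal B_n$ defines a Fredholm operator of
index zero from $W^{1,2}(D_n)$ to its dual. The kernel is nontrivial because
$\mathcal B_n(\cdot,1)=0$. For large $\mu$, $\mu$ times the resolvent preserves
nonnegativity and integrals. As in Lemma~\ref{l:scal}, the kernel therefore contains
the absolute value of each of its elements.

We extend $\psi_n$ by zero. Testing \eqref{trunc} with functions of $x$ alone shows
that $\int\psi_n\dq=\eta[\vu_n]$.

For $\delta\in(0,1]$ put $m_n(x)=\int\lr^{2+2\delta}\psi_n\dq$. Take
$\phi=\zeta(x)\lr^{2+2\delta}$ in \eqref{trunc}, with $\zeta\ge0$, and integrate the
term containing $\nabla_q\psi_n$ by parts. The boundary term on $|q|=n$ has a
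favourable sign, because $\lr$ increases radially. In the weak Neumann sense we obtain
\[
-\e\Delta m_n+\Div(m_n\vu_n)\le C(1+|\nabla\vu_n|)m_n .
\]
Write this as $\mathcal L_nm_n\le0$, with $\mathcal L_n$ of the form \eqref{L}. The
corresponding constants $A$ are bounded uniformly in $n$ and $\delta$.
Lemma~\ref{l:res} gives $m_n\le\mu(\mu+\mathcal L_n)^{-1}m_n$ for a fixed large $\mu$.
Hence $\|m_n\|_\infty\le C\|m_n\|_2$, and by interpolation
\begin{equation}\label{rev}
\|m_n\|_\infty\le C\|m_n\|_1,
\end{equation}
with $C$ independent of $n$ and $\delta$.

\subsection{A superquadratic Lyapunov function}
For $t\in(0,1]$ let $W(x,q)=1+q\cdot(\PP(x)+t\II)q$. Then $t\lr^2\le W\le C\lr^2$. Take
$\phi=W^{1+\delta}$ in \eqref{trunc}. Since $\partial_{\mathbf n}W=0$ on $\partial\Om$
and $q\cdot\nabla_qW\ge0$, integration by parts yields
\begin{equation}\label{lyap}
\iint_{D_n}\psi_n\,\mathcal G_{\vu_n}(W^{1+\delta})
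=\frac\kappa2\int_{\Om\times\partial B(0,n)}\psi_n\,
\frac q{|q|}\cdot\nabla_q(W^{1+\delta})\ge0 .
\end{equation}
By \eqref{quad} and the choice of $\PP$,
\[
\mathcal G_{\vu_n}W=-|q|^2+q\cdot\mathbb E_nq+\kappa\tr(\PP+t\II),
\]
where $\mathbb E_n=(\cA^*_{\vu_n}-\cA_\vu^*)\PP+t\cA^*_{\vu_n}\II$ satisfies
$\|\mathbb E_n\|_1\le C(t+\|\vu_n-\vu\|_{1,2})$. Moreover
\[
\frac{|\nabla_xW|^2}W\le\frac{|\nabla\PP|^2}t\lr^2,\qquad\frac{|\nabla_qW|^2}W\le C .
\]
The chain rule therefore gives
\[
\frac{\mathcal G_{\vu_n}(W^{1+\delta})}{1+\delta}
\le W^\delta\Big[-\lr^2+\Big(|\mathbb E_n|+\frac{\e\delta}t|\nabla\PP|^2\Big)\lr^2+C\Big].
\]
We insert this into \eqref{lyap}, and use \eqref{rev} for the middle term. With $C_1$
independent of $n$, $t$ and $\delta$, we find that
\[
t^\delta\|m_n\|_1\le C_1\Big(t+\frac\delta t+\|\vu_n-\vu\|_{1,2}\Big)\|m_n\|_1
+C_1\iint\lr^{2\delta}\psi_n .
\]
Fix $t$ with $C_1t\le\frac1{12}$. Then fix $\delta$ with $C_1\delta/t\le\frac1{12}$ and
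$t^\delta\ge\frac12$. For large $n$ the first term on the right is at most
$\frac14\|m_n\|_1$. The second is at most $\frac18\|m_n\|_1+CN$. Together with
\eqref{rev}, this proves that
\begin{equation}\label{mb}
\|m_n\|_\infty\le C\qquad\text{for all large }n .
\end{equation}

\subsection{Passage to the limit}
Take $\phi=\log(\psi_n+\iota)$ in \eqref{trunc}, use Young's inequality, and let
$\iota\to0$. By \eqref{mb},
\[
\iint_{D_n}|\nabla_{x,q}\sqrt{\psi_n}|^2
\le C\int_\Om\big(1+|\vu_n|^2+|\nabla\vu_n|^2\big)m_n\dx\le C .
\]
Along a subsequence, $\sqrt{\psi_n}$ converges to a limit $\sqrt\psi$, weakly in
$W^{1,2}$ and strongly in $L^2$ on each $D_j$. The limit belongs to
$W^{1,2}(\Om\times\R^3)$. By \eqref{mb} and Fatou's lemma it has the moment bound
stated in the theorem, and $\lr^2\psi_n\to\lr^2\psi$ in $L^1(\Om\times\R^3)$. In
particular $\int\psi\dq=\lim\eta[\vu_n]=\eta$.

Let $\phi\in C_c^1(\overline\Om\times\R^3)$. The gradients
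$\nabla\psi_n=2\sqrt{\psi_n}\,\nabla\sqrt{\psi_n}$ converge weakly in $L^1(D_j)$. In the
remaining terms of $\mathcal B_n(\psi_n,\phi)$, the integrals over $q$ are bounded in
$L^\infty(\Om)$ and converge in $L^1(\Om)$, hence in $L^2(\Om)$. Thus
$\mathcal B_\vu(\psi,\phi)=0$.

It remains to identify $\TT'=k\int qq^{\rm T}\psi\dq\in L^\infty(\Om)$. Let $\YY\in H$,
and let $\chi\in C_c^\infty(\R^3)$ equal one near the origin. As $\eta$ is bounded, the
function $\int|\nabla_{x,q}\psi|\dq$ belongs to $L^2(\Om)$. By density we may therefore
take $\phi=\chi(q/R)\,q\cdot\YY q$. Integration by parts gives
$\iint\psi\,\mathcal G_\vu\phi=0$. For $R\ge1$ we have
$|\mathcal G_\vu\phi|\le g(x)\lr^2$ with a fixed $g\in L^2(\Om)$. Letting $R\to\infty$
and using \eqref{quad}, we obtain
\[
\int_\Om\TT':\cA_\vu^*\YY\dx+k\kappa\int_\Om\eta\tr\YY\dx=0 .
\]
By \eqref{e4}, $\TT$ satisfies the same identity. By Lemma~\ref{l:dual},
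$\cA_\vu^*\YY$ can be any continuous symmetric matrix field. Hence $\TT'=\TT$, which
proves Theorem~\ref{t:kin}.\qed

\section{Incompressible flows}\label{s:inc}

If $\Div\vu=0$, then $\eta$ is the constant $N/|\Om|$. The momentum equation becomes
\begin{equation}\label{inc}
\Div(\vu\otimes\vu)+\nabla p-\frac{\mu^S}2\Delta\vu=\Div\TT+\ff,\qquad\Div\vu=0,
\end{equation}
where $p$ is now a Lagrange multiplier. The next theorem removes the smallness
assumptions of \cite{CM} for the Oldroyd-B model.

\begin{theorem}
For every $\ff\in W^{-1,2}(\Om;\R^3)$, the system \eqref{inc}, \eqref{e4} has a
solution with $\vu\in W^{1,2}_0$, $p\in L^2$ and $\TT\in H$. The tensor $\TT$ is
positive definite almost everywhere, and there is a density $\psi$ with all the
properties listed in Theorem~\ref{t:kin}.
\end{theorem}

\begin{proof}
Define $\Phi$ as in Proposition~\ref{p:approx}, using divergence-free velocities and
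the Stokes system in place of the Lam\'e system. It is again continuous and compact. At
a solution of $(\vu,\YY)=s\Phi(\vu,\YY)$, the tensor $\TT=\YY/s$ satisfies \eqref{hom},
and
\[
\frac{\mu^S}2\|\nabla\vu\|_2^2+\frac\kappa2\int_\Om\tr\TT\dx
\le\langle\ff,\vu\rangle+\frac32k\kappa N .
\]
Lemma~\ref{l:ell} then bounds $\TT$ in $H$. Schaefer's theorem gives a solution, and
Theorem~\ref{t:kin} applies to it.
\end{proof}

The energy identity used above requires the walls to be at rest. Our last result shows
that moving walls behave differently, at least for symmetric flows; it says nothing
about flows that break the symmetry. The proof uses the logarithmic identity of
\cite{HL,BB,BLS} as a bound on a Fisher information, in the spirit of \cite{BBP}.

\begin{proposition}
Let $\Om=\{1<r<R\}\subset\R^2$ and $\vu=r\omega(r)e_\vartheta$. Let $\eta>0$ be
constant, and let $\TT\in C^2(\overline\Om)$ be a rotationally symmetric, positive
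definite solution of \eqref{e4} with $\partial_{\mathbf n}\TT=0$. Then
$|\omega(R)-\omega(1)|\le C(\e,\kappa,R)$. In particular, no such circular Couette flow
exists when the angular velocities of the two cylinders differ by more than this
constant, whatever the viscosity and the polymer concentration.
\end{proposition}

\begin{proof}
Put $\mathcal N^2=\sum_j|\TT^{-1/2}(\partial_j\TT)\TT^{-1/2}|^2$. Pairing \eqref{e4}
with $\TT^{-1}$ gives
\[
\e\int_\Om\mathcal N^2\dx+k\kappa\eta\int_\Om\tr\TT^{-1}\dx=2\kappa|\Om| .
\]
Let $\chi(r)\ge1$ be the ratio of the eigenvalues of $\TT$. The angular derivative
contributes $2r^{-2}(\chi+\chi^{-1}-2)$ to $\mathcal N^2$, and
$|(\log\chi)'|\le2\mathcal N$. Thus $\int_1^R\chi\,\mathrm dr$ and
$\int_1^R|(\log\chi)'|\,\mathrm dr$ are bounded in terms of $\e,\kappa,R$. Hence so is
$\max\chi$.

Let $\alpha=\TT_{rr}$ and $b=\TT_{r\vartheta}$. Then $|b|\le\chi\alpha$ and
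$|\alpha'|,|b'|\le\chi\alpha\mathcal N$. The $r\vartheta$ component of \eqref{e4} is
\[
r\omega'\alpha=-\frac\e r(rb')'+\Big(\kappa+\frac{4\e}{r^2}\Big)b .
\]
Divide by $r\alpha$ and integrate, using $b'(1)=b'(R)=0$. We obtain
\[
\omega(R)-\omega(1)=\int_1^R\Big[-\e\frac{b'}\alpha
\Big(\frac2{r^2}+\frac{\alpha'}{r\alpha}\Big)
+\Big(\kappa+\frac{4\e}{r^2}\Big)\frac b{r\alpha}\Big]\mathrm dr .
\]
The integrand is bounded in absolute value by $C(1+\mathcal N^2)$, and the result
follows.
\end{proof}

\end{document}
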